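\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\g{\mathfrak g}\def\h{\mathfrak h}\def\bb{\mathfrak b}\def\z{\mathfrak z}
\def\kk{\mathfrak k}\def\s{\mathfrak s}\def\tc{\mathfrak t}\def\lb{\mathfrak l}
\def\aaa{\mathfrak a}\def\cc{\mathfrak c}
\def\so{\mathfrak{so}}\def\slie{\mathfrak{sl}}\def\spl{\mathfrak{sp}}
\def\la{\lambda}\def\La{\Lambda}\def\Om{\Omega}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Y{\mathcal Y}

\title{\huge On maverick cosets at level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
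A coset model is maverick if its vacuum has representatives which are not
explained by the center of the group. In this paper we classify the maverick
cosets $\g/\h$ at level one, for all simple $\g$ and all reductive $\h$. If $\g$
is simply laced, they all come from an intermediate conformal inclusion, as in
the examples of Pedrini, Schweigert and Walcher. In each of the other types
there is one further family, which we list. As consequences we determine the
double commutant of any current subalgebra of a lattice vertex operator algebra,
and we obtain selection rules for branching functions.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple Lie algebra and $\h\subset\g$ a reductive subalgebra. On an
integrable highest weight module $H_\La$ of the affine algebra $\hat\g$, the
differences $K_n$ of the Sugawara operators of $\g$ and $\h$ form a unitary
representation of the Virasoro algebra which commutes with $\hat\h$. This is the
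coset construction of \cite{GKO}. We call $(\La,\la)$ a \emph{vacuum pair} if the
$\hat\h$-module $H_\la$ occurs in the kernel of $K_0$. Vacuum pairs govern the
field identifications of the coset. By modular invariance they also govern the
asymptotics of its branching functions (cf.\ \cite{KW}).

Each coweight of $\g$ which lies in $\h$ gives a vacuum pair made of simple
currents, and the usual treatment of cosets assumes that there are no others
(cf.\ \cite{MS}, \cite{SY}). In 1993 Dunbar and Joshi found cosets at level two
for which this is false, and named them \emph{maverick} (cf.\ \cite{DJ}). In 1999
Pedrini, Schweigert and Walcher found a different kind at level one
(cf.\ \cite{PSW}): if $\h\subset\kk\subset\g$, and $\h\subset\kk$ is a conformal
inclusion which is not a simple current extension, then $\g/\h$ is maverick. The
lack of a classification is recorded in \S2 of \cite{FFRS}; see \cite{CG} for a
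recent account. At level one, where every conformal inclusion can appear in this
way, the problem takes the following form.

\begin{problem}\label{prob}
Classify the maverick cosets $\g/\h$ at level one. In particular, decide whether
they all come from an intermediate conformal inclusion.
\end{problem}

The goal of this paper is to solve Problem \ref{prob}. We say that $\h$ is
\emph{saturated} if it is not conformally included in a larger subalgebra of
$\g$. Every $\h$ is conformally included in a unique saturated subalgebra, which
has the same operators $K_n$. Th.\ \ref{ade} shows that a saturated subalgebra of
a simply laced algebra never gives a maverick coset. So in the simply laced case
the answer to the second question is yes. Th.\ \ref{list} lists the saturated
mavericks of types $B_n$, $C_n$, $F_4$ and $G_2$, and Cor.\ \ref{general} gives
the resulting criterion for arbitrary $\h$. The examples on the list can be read
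off from known conformal inclusions, and what is new is that there are no others.
We do not treat numerators of higher level.

The key idea comes from Xu's work \cite{X1} on intermediate subnets of conformal
inclusions. He observed that the adjoint representation stays irreducible under
induction to an extension with no additional elements of weight $1$, and that
locality then forces the extension to consist of simple currents. Intermediate
algebras of further conformal inclusions are studied in \cite{KMPX}. These papers
concern the case $K_n=0$. In Prop.\ \ref{key} we carry the argument over to
cosets. The extension is now the double commutant of the currents of $\h$,
saturation is the absence of additional elements of weight $1$, and the adjoint
representation is replaced by a small constituent of $\g\ominus\h$. For classical
$\g$ the vector representation supplies such constituents. For exceptional $\g$
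an induction on subalgebras of full rank leaves a short part of Dynkin's list,
where they can be found directly.

The link between vacuum pairs and trivial monodromy appears in the work of Dong,
Ren and Xu \cite{DRX} (see also \cite{X2}). They assume that the coset is rational
and that the subalgebra equals its double commutant. We assume neither, and in
\S4 we compute the double commutant. There we also derive selection rules.

The preliminary section \S2 collects what we need on current algebras, conformal
inclusions and fusion rules. The classification is proved in \S3.

\section{Preliminaries}

\subsection{Current algebras and cosets}

Every Lie algebra below is the complexification of a compact real Lie algebra,
and every subalgebra is the complexification of a real subalgebra. Such an
algebra $\g$ comes with an invariant form $(\,,)$, negative definite on the compact
form. On each simple ideal it is a positive integer multiple of the basic form
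$(\,,)_0$, for which long roots have square length $2$. This integer is the
\emph{level} of the ideal, and we write it as a superscript, as in $A_1^8$.
Subalgebras carry the restricted form. Thus in a simple algebra of level one the
level of a simple subalgebra is its Dynkin index. The algebra $\spl_n$ has rank $n$.

The relations of $\hat\g$ are $[x_m,y_n]=[x,y]_{m+n}+m(x,y)\delta_{m+n,0}$. A
\emph{module} is an orthogonal direct sum of irreducible unitary highest weight
modules $H_\la$. The weight $\la$ has a component $\la_i$ for each simple ideal,
and a real component for the center. We write $L^\g_n$ for the Sugawara operators,
$h_\la$ for the lowest eigenvalue of $L_0^\g$ on $H_\la$, and $V_\g=H_0$ for the
affine vertex operator algebra (VOA). Its weight $1$ space is identified with $\g$.

Let $\h\subset\g$ and $K_n=L_n^\g-L_n^\h$. On any $\hat\g$-module $M$ the operator
$K_0$ is diagonalizable and nonnegative (cf.\ Ch.\ 12 of \cite{K}). Its kernel is
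an $\hat\h$-module, denoted by $\Om_\h(M)$, and its elements are called
\emph{vacuum-like for $\g/\h$}. By unitarity they are killed by $K_{\pm1}$. If
$\h\subset\kk\subset\g$, positivity gives
\begin{equation}\label{chain}
y\text{ is vacuum-like for }\g/\h\iff y\text{ is vacuum-like for }\g/\kk
\text{ and for }\kk/\h .
\end{equation}
If the $\h$-module of highest weight $\mu$ occurs in the lowest energy space of
$H_\La$, then
\begin{equation}\label{top}
h_\mu\le h_\La ,
\end{equation}
with equality iff it is vacuum-like. By \S5 of \cite{FZ}, $\Om_\h(V_\g)$ is the
double commutant of $V_\h$ in $V_\g$. In particular it is a vertex subalgebra, and
its vertex operators commute with the $K_n$.

\subsection{Standard weights}

Let $\tc$ be the real form of a Cartan subalgebra on which the weights are real.
We identify it with its dual by $(\,,)$, and we always choose $\tc_\h\subset\tc$.
Let $Q^\vee$ be the coroot lattice, and let $P^\vee$ be the set of $\xi\in\tc$ with
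$\alpha(\xi)\in\Z$ for all roots $\alpha$. With this identification highest weights
satisfy $0\le\alpha(\la)\le1$ for $\alpha>0$, at every level. For a simple algebra
of level $k$ we have $\sum_{\alpha>0}\alpha(\la)^2=h^\vee|\la|_0^2$, and the usual
formula for $h_\la$ becomes
\begin{equation}\label{hla}
h_\la=\frac{|\la|^2}{2}+\frac{k}{2(k+h^\vee)}\,p(\la),\qquad
p(\la)=\sum_{\alpha>0}\alpha(\la)\bigl(1-\alpha(\la)\bigr)\ge0 .
\end{equation}
We call $\la$ \emph{standard} if $\la\in P^\vee$, that is, if
$h_\la=|\la|^2/2$. These weights label the simple currents attached to the center
of the group. All level one weights of a simply laced algebra are standard. Each
$\xi\in P^\vee$ is congruent modulo $Q^\vee$ to a unique standard $\la$, and we
denote by $e_\xi\in H_\la$ the extremal vector of weight $\xi$.

\begin{lemma}\label{extremal}
(1) A homogeneous vector of weight $\eta$ in an irreducible module has energy at
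least $|\eta|^2/2$. Equality holds iff $\eta\in P^\vee$ and the vector is a multiple
of $e_\eta$.

(2) If $\xi\in P^\vee\cap\tc_\h$, then $e_\xi$ is vacuum-like for $\g/\h$ and
generates a standard $\hat\h$-module. Conversely, a vacuum-like highest weight
vector for $\hat\h$ of standard weight $\xi$, in an irreducible $\hat\g$-module, is
a multiple of $e_\xi$.
\end{lemma}

\begin{proof}
Ad (1): By Prop.\ 11.4 of \cite{K} the energy minus $|\eta|^2/2$ is at least
$h_\la-|\la|^2/2$, with equality exactly on extremal vectors. Now use (\ref{hla}).

Ad (2): On $e_\xi$ we have $|\xi|^2/2=L_0^\g\ge L_0^\h\ge|\xi|^2/2$. Hence $e_\xi$
is vacuum-like, and equality holds in (1) for $\h$. In the converse the vector has
energy $|\xi|^2/2$, and its $\tc$-weights $\eta$ project to $\xi$, so that
$|\eta|\ge|\xi|$. By (1) we have $\eta=\xi$, and the claim follows.
\end{proof}

The vectors $e_\xi$ in (2) give the vacuum pairs which come from the center. So
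the definition of \cite{DJ}, \cite{PSW} reads as follows.

\begin{definition}
The coset $\g/\h$ is maverick if some $\Om_\h(H_\La)$ contains an $\hat\h$-module
with nonstandard highest weight.
\end{definition}

By Lemma \ref{extremal}, this is the case whenever $\Om_\h(H_\La)\neq0$ for a
nonstandard $\La$. The next lemma goes back to the treatment of diagonal cosets in
\cite{KW}, and we include a proof.

\begin{lemma}\label{diag}
Let $\g=\g'\oplus\g''$, and let $\h_1$ be a simple ideal of $\h$ which lies in
neither summand. If $H_\la\subset\Om_\h(M)$, then $\la_1$ is standard.
\end{lemma}

\begin{proof}
Write $\h=\h_1\oplus\h_2$, and let $\h_1',\h_1''$ be the projections of $\h_1$.
Apply (\ref{chain}) to $\kk=\h_1'\oplus\h_1''\oplus\h_2$. This reduces us to a
simple $\h$ embedded diagonally in two copies of levels $k',k''$, with
$M=H_{\la'}\otimes H_{\la''}$. Put $k=k'+k''$.

Consider a highest weight vector for $\hat\h$ of affine weight
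$\hat\la=\hat\la'+\hat\la''-\beta$. Its $K_0$-eigenvalue exceeds that of the product
of the two highest weight vectors by
$(\beta,\hat\la+\hat\la'+\hat\la''+2\hat\rho)_0/2(k+h^\vee)$, which is positive if
$\beta\ne0$. So if it is vacuum-like, then $\beta=0$. In our identification this
means $\la=(k'\la'+k''\la'')/k$. With $D=k'k''|\la'-\la''|_0^2/k$ we have
\[
k'|\la'|_0^2+k''|\la''|_0^2=k|\la|_0^2+D,\qquad
kp(\la)=k'p(\la')+k''p(\la'')+h^\vee D .
\]
By (\ref{hla}), twice the eigenvalue $h_{\la'}+h_{\la''}-h_\la$ equals
\[
\frac{kD}{k+h^\vee}
+k'p(\la')\Bigl(\frac1{k'+h^\vee}-\frac1{k+h^\vee}\Bigr)
+k''p(\la'')\Bigl(\frac1{k''+h^\vee}-\frac1{k+h^\vee}\Bigr).
\]
This vanishes only if $\la'=\la''=\la$ and $p(\la)=0$.
\end{proof}

\subsection{Conformal inclusions and saturated subalgebras}

An inclusion $\h\subset\kk$ is \emph{conformal} if $L_n^\h=L_n^\kk$, or
equivalently if the central charges agree. These inclusions are classified in
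\cite{BB}, \cite{SW}. We put $\tilde\h=\g\cap\Om_\h(V_\g)$, and call $\h$
\emph{saturated} if $\tilde\h=\h$. Thus $\h$ is saturated iff no constituent $\mu$
of $\g\ominus\h$ has $h_\mu=1$.

\begin{lemma}\label{sat}
(1) $\tilde\h$ is the largest subalgebra in which $\h$ is conformal. It is
saturated, and $\Om_{\tilde\h}(M)=\Om_\h(M)$.

(2) A semisimple ideal of a saturated subalgebra is saturated. If $\kk$ is
saturated in $\g$ and $\h$ is saturated in $\kk$, then $\h$ is saturated in $\g$.

(3) A simple algebra of level at least two has no proper conformal subalgebra.
\end{lemma}

\begin{proof}
Ad (1): Since $\Om_\h(V_\g)$ is a vertex subalgebra stable under conjugation,
$\tilde\h$ is a subalgebra, and its Sugawara vector is vacuum-like. The difference
of the Sugawara vectors of $\tilde\h$ and $\h$ is then killed by $K_0$ and by
$L_0^\h$, so it is zero. The rest is clear.

Ad (2): By (\ref{chain}), saturation preserves inclusions. This gives the second
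claim. The first follows as well, since $L_0^\bb$ kills the ideal complementary to
an ideal $\bb$.

Ad (3): The highest root $\theta$ is then an integrable weight, and $h_\theta<1$.
By (\ref{top}), every constituent $\mu$ of the adjoint representation has $h_\mu<1$.
\end{proof}

\subsection{Fusion rules and monodromy}

By \cite{H}, the modules of a simple, self-dual, rational and $C_2$-cofinite VOA of
CFT type form a modular tensor category. This applies to $V_\bb$ for $\bb$
semisimple, to lattice VOAs, and to their tensor products. We write
$\nu\prec\la\mu$ if $H_\nu$ occurs in $H_\la\boxtimes H_\mu$, and $\bar\mu$ for the
dual of $\mu$. The monodromy acts on this summand by
$\exp2\pi i(h_\nu-h_\la-h_\mu)$. So it is a scalar iff the numbers $h_\nu$,
$\nu\prec\la\mu$, are all congruent modulo $\Z$.

Let $\s$ be simple of rank $r$ and level $k$. Denote the affine Dynkin labels of
$\la$ by $\la(0),\dots,\la(r)$. Let $e_1,\dots,e_r$ be the simple root vectors and
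$e_0$ a root vector for $\alpha_0=-\theta$. By \cite{FF}, the multiplicity of $\nu$
in $\la\mu$ is the dimension of the space of vectors $v$ of weight $\nu-\la$, in
the $\s$-module of highest weight $\mu$, such that
\begin{equation}\label{fusion}
e_j^{\la(j)+1}v=0,\qquad 0\le j\le r .
\end{equation}
(The condition for $j=0$ is equivalent to the one in \cite{FF} by the
representation theory of $\slie_2$.) In particular, if $\nu\prec\mu\bar\mu$ then
$\nu=\mu+\eta$ for a weight $\eta$ of $\bar\mu$. We have $|\eta|\le|\mu|$ and
$(\eta,\rho)\le(\bar\mu,\rho)$, so that
$h_\nu\le2h_\mu+\frac{k}{k+h^\vee}|\mu|^2$. Summing over the simple ideals of a
semisimple algebra, we obtain
\begin{equation}\label{bound}
h_\nu<2h_\mu+|\mu|^2\qquad\text{if }\mu\ne0,\ \nu\prec\mu\bar\mu .
\end{equation}

The following lemma takes the place of the $S$-matrix argument for $SU(n)$ in
\S3.2 of \cite{X1}.

\begin{lemma}\label{mono}
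Let $\s$ be simple of level $k$, and let $\la$ be nonstandard. Suppose that either
(a) $\mu\ne0$ and $\mu(0)>0$, or (b) $k=1$ and $\mu$ is nonstandard. Then the
monodromy of $\la$ and $\mu$ is not a scalar.
\end{lemma}

\begin{proof}
Ad (a): Here $k\ge2$. In this proof we use the basic form on weights, and we put
$\kappa=k+h^\vee$. Applying (\ref{fusion}) to $v$ in the Cartan subalgebra shows
that $\nu\prec\nu\theta$ whenever $\nu$ has two nonzero labels. In particular
$\theta\prec\mu\bar\mu$. Suppose the monodromy of $\la$ and $\mu$ is a scalar. Then
that of $\la$ and $\mu\bar\mu$ is the identity, and so
\begin{equation}\label{cong}
\kappa(h_\nu-h_\la)\equiv h^\vee\pmod{\kappa\Z}\qquad\text{for all }\nu\prec\la\theta .
\end{equation}
This excludes $\nu=\la$, so $\la$ has only one nonzero label $\la(i)$. As $\la$ is
nonstandard, the mark $a_i$ is greater than $1$.

If $\la(i)\ge2$, a root vector for $-\alpha_i$ satisfies (\ref{fusion}). For
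$\nu=\la-\alpha_i$ we have $\kappa(h_\nu-h_\la)=-k/a_i$. This contradicts
(\ref{cong}), since $0<k/a_i+h^\vee<\kappa$.

If $\la(i)=1$, the comark of the node $i$ is $k\ge2$. The $\alpha_j$ with $j\ne i$,
$0\le j\le r$, are simple roots of a proper semisimple subalgebra $\s_0$ of full
rank. Let $\beta$ be the highest root of a simple ideal of $\s_0$, chosen so that
$\langle\beta,\alpha_i^\vee\rangle\ge-1$. This condition is automatic if $\alpha_i$
is long. The only other case is the node $3$ of $F_4$, where we take
$\beta=\alpha_4$. Now $\beta-\alpha_i$ is neither a root nor zero, because the
corresponding combination of affine simple roots has coefficients of both signs.
So a root vector for $\beta$ satisfies (\ref{fusion}), and
$\nu=\la+\beta\prec\la\theta$. Computing with affine weights gives
$\kappa(h_\nu-h_\la)\equiv c\pmod{\kappa\Z}$, where $c=(\beta,\beta+2\rho_0)_0/2$ and
$\rho_0$ is the Weyl vector of $\s_0$. The Killing form of our ideal is
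$2c(\,,)_0$, and that of $\s$ is $2h^\vee(\,,)_0$. Hence $0<c<h^\vee$, which again
contradicts (\ref{cong}).

Ad (b): For $B_n$, $F_4$ and $G_2$ there is only one nonstandard weight. Its square
has two constituents, whose conformal weights differ by $1/2$, $3/5$ and $2/5$
respectively. For $C_n$ the nonstandard weights are $\La_1,\dots,\La_{n-1}$, and
the fusion rules are those of $A_1^n$. A product of two of them contains $\La_c$
and $\La_{c+2}$ for some $0\le c\le n-2$, and
$h_{\La_{c+2}}-h_{\La_c}=(n-c)/(n+2)\notin\Z$.
\end{proof}

\section{Maverick cosets at level one}

It will be useful to impose saturation only on the semisimple part of the
denominator, and to leave the abelian part free.

\begin{definition}
A vacuum triple $(\bb,\z,\la)$ of $\g$ consists of a saturated semisimple
subalgebra $\bb=\bigoplus_i\bb_i$, an abelian subalgebra $\z$ commuting with $\bb$,
and a weight $\la$ such that the $\hat\bb$-module $H_\la$ occurs in
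$\Om_{\bb\oplus\z}(M)$ for some $\hat\g$-module $M$.
\end{definition}

By Lemma \ref{sat}, if $\h$ is saturated, then each constituent of $\Om_\h(M)$
gives a vacuum triple with $\bb=[\h,\h]$ and $\z$ the center of $\h$.

\subsection{Induction of small representations}

\begin{proposition}\label{key}
Let $\g$ be simple of level one, and let $(\bb,\z,\la)$ be a vacuum triple. Let
$\mu$ be a constituent of the $\bb$-module $\g\ominus\bb$ such that $h_\nu<2$ for
all $\nu\prec\mu\bar\mu$. Then the monodromy of $\la_i$ and $\mu_i$ is a scalar for
every $i$.
\end{proposition}

\begin{proof}
We may assume that $\mu\neq0$ and that $M$ is irreducible. By (\ref{chain}) we may
enlarge $\z$ to a Cartan subalgebra of the centralizer of $\bb$. Then
$\Gamma=Q^\vee\cap\z$ spans $\z$. Write $V=V_\g$, and let $K_n$ and $\Om$ refer to
$\bb\oplus\z$. The long root vectors generate the lattice VOA
$V_{Q^\vee}\subset V$. On its subalgebra $V_\Gamma$ we have $L_0^\z=L_0^\g$, hence
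$L_0^\bb=0$. Therefore
\[
U=V_\bb\otimes V_\Gamma\subset\Om(V).
\]
We work in the modular tensor category of $U$-modules. Let $M[r]$ and $V[r]$ be
the eigenspaces of $K_0$, and let $P_r$ be the projections onto them. They are
$U$-modules of finite length, since $U$ has finitely many irreducible modules and
the energy eigenspaces are finite dimensional.

Choose $x_0\in\g\ominus\bb$ which is a highest weight vector of weight $\mu$ for
$\bb$ and a weight vector for $\z$. It is primary for $\hat\bb\oplus\hat\z$, so it
generates an irreducible $U$-module $X\subset V[\delta]$ for some $\delta\ge0$. The
conjugate of $x_0$ generates a copy $X'\subset V[\delta]$ of the dual module. Both
are killed by $K_1$. Finally choose an irreducible $U$-module $N\subset\Om(M)$
which contains $H_\la$. Let $Q$ be a $U$-linear projection of $M$ onto $N$ with
$Q=QP_0$. We have $QK_n=0$ and $K_nQ=0$ for $n=0,\pm1$.

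\emph{Step 1.} We claim that $U$ is the only irreducible submodule $S$ of $\Om(V)$
which is isomorphic to a constituent of $X'\boxtimes X$. In the language of
\cite{X1}, this says that $X$ stays irreducible when induced to $\Om(V)$. Indeed,
$S\cong H_\nu\otimes V_\Gamma$ with $\nu\prec\mu\bar\mu$. On its lowest energy space
$L_0^\g=L_0^\bb=h_\nu$, so $h_\nu$ is $0$ or $1$. This space therefore lies in
$\C\mathbf 1$ or in $\tilde\bb=\bb$. In either case $S$ meets $U$, and $S=U$.

\emph{Step 2.} For $a\in V[d]$ the commutator formula gives
\begin{equation}\label{comm}
\begin{gathered}
{}[K_{-1},Y(a,z)]=Y(K_{-1}a,z),\qquad [K_0-zK_{-1},Y(a,z)]=d\,Y(a,z),\\
[K_1-zK_0,Y(a,z)]=dz\,Y(a,z)\quad\text{if }K_1a=0 .
\end{gathered}
\end{equation}
The first two relations show that $z^{d+r'-r}P_rY(\,\cdot\,,z)P_{r'}$, restricted to
$V[d]$, has the derivative property for the conformal vector of $U$. So it is an
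intertwining operator for $U$. They also show that
\begin{equation}\label{expect}
QY(a,z)Q=QY(P_0a,z)Q\qquad\text{for all }a\in V .
\end{equation}
For $x\in X$, $x'\in X'$, $y\in N$ and $u\in M[\delta]$ we thus have intertwining
operators
\begin{gather*}
\Y_0(x',z)x=z^{2\delta}P_0Y(x',z)x,\qquad \Y_1(x,z)y=P_\delta Y(x,z)y,\\
\Y_2(x',z)u=z^{2\delta}QY(x',z)u .
\end{gather*}
By Step 1, $\Y_0$ takes values in $U$. It is nonzero, because $x_0$ pairs
nontrivially with its conjugate.

\emph{Step 3.} Put $u_r=P_rY(x,z)y$. By (\ref{comm}) we have
$(r-\delta)u_r=zK_{-1}u_{r-1}$, and $u_r=0$ for $r<0$. So $u_r=0$ unless $r-\delta$
is a nonnegative integer, and
\[
Y(x,z)y=e^{zK_{-1}}\Y_1(x,z)y .
\]
The last relation in (\ref{comm}) gives $K_1u_\delta=z(2\delta-1)u_{\delta-1}=0$. It
also gives
\[
QY(x',z)K_1=zQY(x',z)(K_0-\delta).
\]
If $u\in M[\delta]$ and $K_1u=0$, then
$K_1K_{-1}^nu=n(2\delta+n-1)K_{-1}^{n-1}u$. By induction on $n$,
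\[
QY(x',z)K_{-1}^nu=2\delta(2\delta+1)\cdots(2\delta+n-1)\,z^{-n}\,QY(x',z)u .
\]
Summing the binomial series, we find
\[
QY(x',z_1)Y(x,z_2)y=(z_1-z_2)^{-2\delta}\,\Y_2(x',z_1)\Y_1(x,z_2)y .
\]
On the other hand (\ref{expect}) gives
\[
QY\bigl(Y(x',z_1-z_2)x,z_2\bigr)y=(z_1-z_2)^{-2\delta}\,
Y_N\bigl(\Y_0(x',z_1-z_2)x,z_2\bigr)y .
\]
The matrix coefficients of the two left sides are expansions of the same rational
function. Hence for real $z_1>z_2>z_1-z_2>0$ we have, in matrix coefficients,
\begin{equation}\label{assoc}
\Y_2(x',z_1)\Y_1(x,z_2)y=Y_N\bigl(\Y_0(x',z_1-z_2)x,z_2\bigr)y .
\end{equation}

\emph{Step 4.} Let $f_0:X'\boxtimes X\to U$, $f_1:X\boxtimes N\to M[\delta]$ and
$f_2:X'\boxtimes M[\delta]\to N$ be the morphisms given by $\Y_0,\Y_1,\Y_2$. The
associativity isomorphism is defined by the equality of products and iterates at
such real points (cf.\ \cite{HLZ}). So, suppressing the associativity and unit
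isomorphisms, (\ref{assoc}) says that
\[
f_2\circ(1_{X'}\boxtimes f_1)=f_0\boxtimes1_N .
\]
Since $X$ is irreducible, $f_0$ is a nonzero multiple of the evaluation morphism.
Under Frobenius reciprocity the right side therefore becomes a nonzero multiple of
the identity of $X\boxtimes N$. The left side becomes a morphism which factors
through $f_1$. Hence $f_1$ is injective.

All eigenvalues of $L_0^\g-K_0$ on $M[\delta]$ are congruent modulo $\Z$. So the
same holds for the conformal weights of the constituents of $X\boxtimes N$. These
constituents are the $H_\nu$ with $\nu\prec\mu\la$, tensored with one fixed
$V_\Gamma$-module. Varying one component $\nu_i$ at a time proves the proposition.
\end{proof}

\subsection{Orthogonal algebras}

\begin{lemma}\label{levi}
Let $\g\subset\lb$ be $\so_N\subset\so_{N+2}$ with $N\ge5$, or
$\slie_n\subset\so_{2n}$ with $n\ge3$, at level one. Let $\z'$ be the one
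dimensional centralizer of $\g$. If $(\bb,\z,\la)$ is a vacuum triple of $\g$, then
$(\bb,\z\oplus\z',\la)$ is a vacuum triple of $\lb$.
\end{lemma}

\begin{proof}
The inclusion $\g\oplus\z'\subset\lb$ is conformal. Every level one
$\hat\g$-module occurs in a level one $\hat\lb$-module, as one sees from the lowest
energy spaces. The constituents of $\lb\ominus\g$ have conformal weight $0$, $1/2$
or $(n-2)/n$. So $\g$, and hence $\bb$, is saturated in $\lb$.
\end{proof}

\begin{proposition}\label{orth}
Let $(\bb,\z,\la)$ be a vacuum triple of $\so_N$ at level one, $N\ge5$. Then at
most one component $\la_i$ is nonstandard. If there is one, then $\bb_i=\so_p$ is
the orthogonal algebra of a subspace of odd dimension $p\ge3$, and $\la_i$ is the
spinor weight.
\end{proposition}

\begin{proof}
Let $\mu\neq0$ be a constituent of the $\bb$-module $\C^N$. We have
$h_\mu\le1/2$ by (\ref{top}), and $|\mu|^2\le1$. By (\ref{bound}), $h_\nu<2$ for all
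$\nu\prec\mu\bar\mu$. Moreover $\mu$ occurs in $\so_{N+2}\ominus\so_N$. By Lemma
\ref{levi} and Prop.\ \ref{key}, the monodromy of $\la_i$ and $\mu_i$ is a scalar.

Suppose that $\la_i$ is nonstandard. Let $\theta^\vee$ be the coroot of the highest
root of $\bb_i$, and let $a\ge1$ be its largest eigenvalue on $\C^N$. Choose $\mu$
with $\langle\mu_i,\theta^\vee\rangle=a$. The level of $\bb_i$ is
$k=\frac14\mathrm{tr}_{\C^N}(\theta^\vee)^2$. By Lemma \ref{mono} we must have
$k=a$, and $\mu_i$ must be standard if $k=1$. Now restrict $\C^N$ to the $\slie_2$
of the highest root. A summand of highest weight $b$ contributes $b(b+1)(b+2)/12$
to $k$. It follows that $a\le2$.

If $a=2$, then $\C^N$ is one triplet plus trivial summands, and all eigenvalues of
$\theta^\vee$ are even. In rank at least two there is a root vector which shifts
these eigenvalues by $1$. So $\bb_i$ has rank one, and $\bb_i=\so_3$.

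If $a=1$, then $\C^N$ contains exactly two doublets. The algebra $\bb_i$ has a
nonstandard level one weight, so it is not simply laced. The nonzero standard
weight $\mu_i$ is then the vector weight of $B_n$, $n\ge2$, or the weight $\La_n$
of $C_n$, $n\ge3$. The latter contains at least five doublets, and the former
exactly two. Hence $\C^N$ is the vector representation of $\bb_i=\so_{2n+1}$ plus
trivial summands.

In both cases the only nonstandard weight is the spinor. Two such ideals $\so_p$,
$\so_q$ would act on orthogonal subspaces. This is impossible, since
$\so_p\oplus\so_q\subset\so_{p+q}$ is conformal and $\bb$ is saturated.
\end{proof}

\subsection{Simply laced algebras}

\begin{theorem}\label{ade}
Let $\g$ be reductive, with all simple ideals simply laced and of level one. Then
$\la$ is standard for every vacuum triple $(\bb,\z,\la)$ of $\g$. In particular
$\g/\h$ is not maverick if $\h$ is saturated.
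\end{theorem}

\begin{proof}
Call a vacuum triple \emph{exotic} if $\bb\ne0$ and every $\la_i$ is nonstandard.
If $\la_i$ is standard, the Sugawara operators $L_0$ of $\bb_i$ and of its Cartan
subalgebra agree on the highest weight vector. So we can remove $\bb_i$ from $\bb$
and add its Cartan subalgebra to $\z$. By Lemma \ref{sat} the result is again a
vacuum triple. It is therefore enough to show that there is no exotic triple.

\emph{Step 1: splitting.} Let $(\bb,\z,\la)$ be exotic, and let
$\bb\oplus\z\subset\kk\subset\g$, where $\kk$ has simple ideals $\kk_s$. By
(\ref{chain}) and Lemma \ref{diag}, each $\bb_i$ lies in a single $\kk_s$. Thus
\[
\bb=\bigoplus_s\bb_{(s)},\qquad\bb_{(s)}=\bb\cap\kk_s ,
\]
and $\bb_{(s)}$ is saturated in $\kk_s$. Let $\z_s$ be the projection of $\z$ to
$\kk_s$. By (\ref{chain}), $H_\la$ occurs in an irreducible $\hat\kk$-module among
the vectors which are vacuum-like for every $\kk_s/(\bb_{(s)}\oplus\z_s)$. Hence
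each $\kk_s$ with $\bb_{(s)}\neq0$ has an exotic triple. Taking $\kk=\g$, we may
assume that $\g$ is simple.

\emph{Step 2: types $A$ and $D$.} The case $\slie_2$ is trivial. By Lemma
\ref{levi} it remains to treat $\so_N$ with $N\ge6$ even. By Prop.\ \ref{orth},
$\bb=\so_p$ with $p$ odd, and $\la$ is the spinor weight. So we may take $M$ to be
a half-spin module. The abelian algebra $\z\subset\so_{N-p}$ kills a vector,
because $N-p$ is odd. Thus $\bb\oplus\z\subset\so_{N-1}$. But $M$ restricts to a
sum of spinor modules of $\so_{N-1}$, so the operator $K_0$ of $\so_N/\so_{N-1}$
has its spectrum in $\frac1{16}+\Z$. This contradicts (\ref{chain}).

\emph{Step 3: reduction in type $E$.} We treat $E_6,E_7,E_8$ in this order. The
simple ideals of a proper subalgebra of full rank are simply laced of level one,
and have been treated already. By Step 1, $\bb\oplus\z$ lies in no such
subalgebra. Hence no nontrivial element of the compact adjoint group fixes
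$\bb\oplus\z$ pointwise. In particular $\z=0$. Also $\bb\ne\g$, since all level one
weights of $\g$ are standard. So $\bb$ lies in a maximal subalgebra $\kk$ which is
not of full rank. By \cite{Dy} these subalgebras are as follows; the division into
columns is a comparison of central charges.
\[
\begin{array}{c|l|l}
\g&\text{not conformal}&\text{conformal}\\ \hline
E_6&F_4^1&C_4^1,\ G_2^1A_2^2,\ G_2^3,\ A_2^9\\
E_7&A_1^{231},\ A_1^{399},\ A_1^{15}A_1^{24}
   &G_2^1C_3^1,\ F_4^1A_1^3,\ G_2^2A_1^7,\ A_2^{21}\\
E_8&A_1^{520},\ A_1^{760},\ A_1^{1240}&G_2^1F_4^1,\ C_2^{12},\ A_2^6A_1^{16}
\end{array}
\]
Each $\bb_{(s)}$ is saturated in $\kk_s$. It is fixed pointwise by no nontrivial
element of the compact adjoint group of $\kk_s$, since such an element extends to
an inner automorphism of $\g$ fixing $\bb$. We claim that $\bb_{(s)}$ is either
$\kk_s$ or its principal $\slie_2$.

For $A_1,A_2,C_2,C_3,C_4$, the algebra $\bb_{(s)}$ must act irreducibly on the
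natural module. The only further irreducible subalgebras are
$\spl_1\oplus\so_n\subset\spl_n$ for $n=3,4$. They are conformal at level one, so
they are not saturated.

For $G_2$ and $F_4$, recall that every maximal subalgebra of full rank is fixed
pointwise by a nontrivial element of the adjoint group. By \cite{Dy} the other
maximal subalgebras are the principal $\slie_2$'s and $G_2^1A_1^8\subset F_4^1$. If
$\bb_{(s)}\subset G_2^1A_1^8$, the same reasoning applied to this smaller algebra
gives $\bb_{(s)}=G_2^1A_1^8$ or $A_1^{28}A_1^8$. Both are conformal in $F_4^1$. This
proves the claim.

\emph{Step 4: the remaining cases.} Suppose that $A_1^j$ is an ideal of $\bb$, and
that $\g\ominus\bb$ has a constituent $\mu$ which has spin $t>0$ for this ideal and
is trivial for the others. The conformal weights in $\mu\bar\mu$ are at most
$2t(2t+1)/(j+2)$. If
\begin{equation}\label{small}
2t<j\qquad\text{and}\qquad 2t(2t+1)<2(j+2),
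\end{equation}
then Prop.\ \ref{key} and Lemma \ref{mono} show that the component of $\la$ for
this ideal is standard, which is a contradiction.

Assume first that $\bb\ne\kk$. Then some $\bb_{(s)}=A_1^j$ is principal in an ideal
$\kk_s$ of rank at least two. We cannot have $\kk_s=G_2^1$, as
$A_1^{28}\subset G_2^1$ is conformal. If $\kk_s=A_2^2$, then
$\bb=G_2^1A_1^8\subset E_6$. Here $\g\ominus\kk=\mathbf7\otimes\mathbf8$ contains
$\mathbf7\otimes\mathbf5$, which has conformal weight $\frac25+\frac35=1$. So $\bb$
is not saturated. In the other cases we take $\mu\subset\kk_s$, with $t$ the second
exponent of $\kk_s$:
\[
\begin{array}{c|ccc|ccc|ccc}
\kk_s&A_2^6&A_2^9&A_2^{21}&C_2^{12}&C_3^1&C_4^1&G_2^2&G_2^3&F_4^1\\ \hline
j&24&36&84&120&35&84&56&84&156\\
t&2&2&2&3&3&3&5&5&5
\end{array}
\]
Every column satisfies (\ref{small}).

Assume now that $\bb=\kk$. Then $\kk$ is saturated, hence not conformal. We use the
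decompositions of the adjoint representation in \cite{Dy} (see also \cite{MP}).
For $A_1^j$ with $j=231,399,520,760,1240$ there are constituents of spin
$t=3,5,3,5,7$ respectively, and (\ref{small}) holds. For $A_1^{15}A_1^{24}$ there is
a constituent $\mu$ with spins $(1,2)$. The conformal weights in $\mu\bar\mu$ are
at most $\frac6{17}+\frac{20}{26}<2$, so Prop.\ \ref{key} and Lemma \ref{mono} apply
again. Finally, the nonstandard weight of $F_4^1$ has conformal weight $3/5$. It
cannot be vacuum-like, because all energies for $E_6^1$ lie in $\frac13\Z$.
\end{proof}

\begin{remark}
The level one hypothesis in Th.\ \ref{ade} is needed. The subalgebra
$A_1^8\subset A_2^2$ is saturated, and it gives the simplest maverick coset of
\cite{DJ}.
\end{remark}

\subsection{List of maverick cosets}

\begin{theorem}\label{list}
Let $\g$ be simple of level one, and let $\h\subset\g$ be saturated.

(1) If $\La$ is standard, then $\Om_\h(H_\La)$ is generated as an $\hat\h$-module by
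the vectors $e_\xi$ with $\xi\in(\La+Q^\vee)\cap\tc_\h$.

(2) The coset $\g/\h$ is maverick iff, up to conjugacy, one of the following holds.
\begin{itemize}
\item[(a)] $\g=\so_N$ with $N\ge5$ odd, and $\h=\so_p\oplus\h'$ with $p\ge3$ odd
and $\h'\subset\so_{N-p}$, where the connected subgroup of $SO(N-p)$ corresponding
to $\h'$ contains $-1$.
\item[(b)] $\g=\spl_n$ with $n\ge3$, and $\h$ contains $\so_n$, acting on
$\C^{2n}=\C^n\otimes\C^2$.
\item[(c)] $\g=F_4$, and $\h$ contains an $\slie_2$ of index $8$.
\item[(d)] $\g=G_2$, and $\h$ contains an $\slie_2$ of index $3$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\h=\bb\oplus\z$ with $\bb=[\h,\h]$. By Lemma \ref{extremal}, (1) says that
only standard $\hat\h$-modules occur in $\Om_\h(H_\La)$ when $\La$ is standard. Once
this is known, $\g/\h$ is maverick iff $\Om_\h(H_\La)\neq0$ for some nonstandard
$\La$. For simply laced $\g$ both parts follow from Th.\ \ref{ade}.

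For $\g=\spl_n$ ($n\ge3$), $F_4$, $G_2$ we shall use the conformal inclusions
$\g\oplus\g^c\subset\lb$ given by
\[
\spl_n\oplus A_1^n\subset\so_{4n},\qquad F_4\oplus G_2\subset E_8,\qquad
G_2\oplus F_4\subset E_8 .
\]
In each case $\lb$ is simply laced, and $\g$ is the centralizer of $\g^c$. The
constituents of $\lb\ominus\g$ have conformal weight less than $1$ for $\g$, so $\g$
is saturated. Each $H_\La$ occurs in a level one $\hat\lb$-module as
$H_\La\otimes H_{\La^c}$, where $\La^c=0$ if $\La$ is standard and $\La^c$ is
nonstandard otherwise. For $E_8$ this is read off from the summand
$\mathbf{26}\otimes\mathbf7$ of the adjoint representation. For $\spl_n$ the spin
representation of $\so_{4n}$ contains $\La_a\otimes S^{n-a}\C^2$ for $1\le a\le n$.

Ad (1): For $\g=\so_N$ with $N$ odd, Prop.\ \ref{orth} shows that a nonstandard
$\la$ has a spinor component. So it can occur only in the spinor module of $\g$,
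which is nonstandard. In the other three cases let $\La$ be standard and
$H_\la\subset\Om_\h(H_\La)$. Tensoring with the vacuum vector of $\g^c$ gives a
vacuum triple $(\bb,\z,\la)$ of $\lb$. By Th.\ \ref{ade}, $\la$ is standard.

Ad (2): Let first $\g=\so_N$ with $N$ odd. If the coset is maverick, Prop.\
\ref{orth} gives $\h=\so_p\oplus\h'$ with $p$ odd, and all vacuum-like modules are
standard for $\h'$. Under the conformal subalgebra $\so_p\oplus\so_{N-p}$ the spinor
module of $\g$ is the spinor module of $\so_p$ tensored with the sum of the Fock
spaces with charges $\xi\in(\Z+\frac12)^{(N-p)/2}$. By Lemma \ref{extremal} it
contains a nonzero vacuum-like vector iff one such $\xi$ lies in $\tc_{\h'}$. These
$\xi$ are exactly the solutions of $\exp(2\pi i\xi)=-1$. This proves both
directions in case (a).

Next we check that (b), (c) and (d) give mavericks. By (\ref{chain}) it suffices to
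find equality in (\ref{top}) for the named subalgebra and a nonstandard $\La$. For
$\so_n\subset\spl_n$ the traceless symmetric square occurs in $\La_2$, and both
conformal weights are $n/(n+2)$. The $\slie_2$'s in (c) and (d) are unique up to
conjugacy (cf.\ \cite{Dy}). For $A_1^8\subset F_4$, spin $2$ occurs in
$\mathbf{26}$, and both weights are $3/5$. For $A_1^3\subset G_2$, spin $1$ occurs
in $\mathbf7$, and both weights are $2/5$.

Conversely, let $\g$ be $\spl_n$, $F_4$ or $G_2$, and let $\Om_\h(H_\La)\ne0$ with
$\La$ nonstandard. Then $\Om_\h(H_\La)\otimes H_{\La^c}$ is vacuum-like for
$\lb/(\h\oplus\g^c)$, and $\La^c$ is nonstandard. By Th.\ \ref{ade}, $\bb\oplus\g^c$
is not saturated in $\lb$. Let $\aaa$ be its saturation. The centralizer of $\g^c$
in $\aaa$ is $\aaa\cap\g=\tilde\bb=\bb$. Hence $\g^c$ is not an ideal of $\aaa$. By
Lemma \ref{diag}, applied to the conformal inclusion $\bb\oplus\g^c\subset\aaa$, it
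lies in a single simple ideal $\s\neq\g^c$ of $\aaa$. Let $\cc\subset\bb$ be its
centralizer in $\s$. Then $\cc\oplus\g^c$ is a proper conformal subalgebra of $\s$.
By Lemma \ref{sat}, $\s$ has level one.

If $\g=\spl_n$, then $\C^{4n}$ is an orthogonal $\s$-module of Dynkin index $2$. It
has no trivial summand, since $\g^c$ acts on it by doublets. The irreducible modules
of index at most $2$ are the natural modules of the classical algebras, up to
automorphisms, together with $\mathbf7$ for $G_2$ and $\mathbf8$ for $B_3$. As
$4n\ge12$, we get $\s=\so_{4n}$, $\slie_{2n}$ or $\spl_n$. Accordingly $\cc$ is
$\spl_n$, $\slie_n$ or $\so_n$, in its usual embedding in $\g$. So (b) holds.

If $\g=F_4$, then $\s$ properly contains $G_2$ with index one. If $\s$ were
classical, it would be $\so_m$, with $G_2\subset\so_7$ and $\cc=\so_{m-7}$. This
inclusion is not conformal, since $\so_7\ominus G_2$ has conformal weight $2/5$. So
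$\s$ is $F_4$, $E_6$, $E_7$ or $E_8$. In each of these, $G_2^1$ is unique up to
conjugacy (cf.\ \cite{Dy}). It therefore lies in a subalgebra
$G_2^1A_1^8\subset F_4^1$, and $\cc\supset A_1^8$. So (c) holds.

If $\g=G_2$, then $\s$ properly contains $F_4$, so it is $E_6$, $E_7$ or $E_8$. In
$E_6$ we would have $\cc=0$, and the inclusion would not be conformal. In the other
two cases $F_4$ is unique up to conjugacy and lies in $F_4^1A_1^3\subset E_7$. So
(d) holds.
\end{proof}

Passing to the saturation, we obtain the answer to Problem \ref{prob} for every
subalgebra.

\begin{corollary}\label{general}
Let $\g$ be simple of level one and $\h\subset\g$ any subalgebra. Then $\g/\h$ is
maverick iff at least one of the following holds.
\begin{itemize}
\item[(i)] $\tilde\h$ is on the list in (2) of Th.\ \ref{list}.
\item[(ii)] The conformal inclusion $\h\subset\tilde\h$ is not an extension by
standard simple currents, that is, $V_{\tilde\h}$ contains a nonstandard
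$\hat\h$-module.
\item[(iii)] Some class in $(P^\vee\cap\tc_{\tilde\h})/Q^\vee_{\tilde\h}$ does not
meet $\tc_\h$.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $\Om_\h=\Om_{\tilde\h}$. If (i) holds, this space meets a nonstandard
$H_\La$, so $\g/\h$ is maverick. Otherwise it is the sum of the standard modules of
the affine algebra of $\tilde\h$ which are labeled by the classes in (iii). Suppose
they all restrict to sums of standard $\hat\h$-modules. Then (ii) fails, and so
does (iii), by Lemma \ref{extremal}. Conversely, suppose (ii) and (iii) both fail.
Then each of these modules is the spectral flow of $V_{\tilde\h}$ by an element of
$P^\vee\cap\tc_\h$, and such a flow permutes the standard $\hat\h$-modules.
\end{proof}

\section{Double commutants and selection rules}

Let $L$ be a positive definite even lattice. The weight $1$ space of $V_L$ is a
reductive algebra $\g$ as in Th.\ \ref{ade}, and the conformal vector of $V_L$ is
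the Sugawara vector of $\g$.

\begin{theorem}\label{dc}
Let $V=V_L$ be a lattice VOA, or let $V=V_\g$ with $\g$ simple of level one and put
$L=Q^\vee$. For every subalgebra $\h\subset V_1$, the double commutant of $V_\h$ in
$V$ is the simple current extension
\[
\bigoplus_{\xi\in(L\cap\tc_{\tilde\h})/Q^\vee_{\tilde\h}}V_{\tilde\h}\cdot e_\xi
\]
of the affine VOA generated by its weight $1$ space $\tilde\h$.
\end{theorem}

\begin{proof}
The double commutant is $\Om_\h(V)=\Om_{\tilde\h}(V)$. Apply Th.\ \ref{ade} and
Lemma \ref{extremal} in the first case, and (1) of Th.\ \ref{list} in the second.
\end{proof}

This gives an obstruction to embedding extensions of affine VOAs. We illustrate it
with the mirror extension $H_0\oplus H_{\La_3+\La_7}$ of $\slie_{10}$ at level two,
constructed in \cite{X3} and \cite{DJX}.

\begin{corollary}
This mirror extension is not a graded vertex subalgebra of any lattice VOA, nor of
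any affine VOA of positive integer level.
\end{corollary}

\begin{proof}
An affine VOA embeds in a tensor product of level one VOAs of simply laced
algebras, so it suffices to treat $V_L$. After a conjugation we may assume that
$\h=\slie_{10}$ is compatible with the compact form. The extension then lies in
$\Om_\h(V_L)$. For $0\le a\le b\le9$ we have
\[
240\,h_{\La_a+\La_b}=11a(10-a)+11b(10-b)+2a(10-b),
\]
and this is never $240$. So $\h$ is saturated. But $\La_3+\La_7$ is nonstandard,
which contradicts Th.\ \ref{dc}.
\end{proof}

Finally we show that, for the semisimple saturated cosets which are not on our
list, the center gives the only selection rule. The deduction from the set of
vacuum pairs follows \cite{KW}.

\begin{corollary}
Let $\g$ be simple of level one. Let $\h$ be semisimple, saturated, and not on the
list in (2) of Th.\ \ref{list}. Then $H_\la$ occurs in $H_\La$ iff
$(\La-\la,\xi)\in\Z$ for all $\xi\in P^\vee\cap\tc_\h$.
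\end{corollary}

\begin{proof}
The condition is necessary, since the weights of $H_\La$ differ from $\La$ by sums
of roots. For the converse let $c$ be the central charge of the $K_n$, and let
$b^\La_\la(\tau)$ be the trace of $e^{2\pi i\tau(K_0-c/24)}$ on the multiplicity
space of $H_\la$ in $H_\La$. Let $S$ and $\dot S$ be the modular matrices of $\g$
and $\h$. By \cite{KW},
\[
b^\La_\la(-1/\tau)=\sum_{\La',\la'}S_{\La\La'}\overline{\dot S_{\la\la'}}\,
b^{\La'}_{\la'}(\tau).
\]
As $\tau\to i\infty$ the leading terms come from the vacuum pairs. By Th.\
\ref{list} and Lemma \ref{extremal} these pairs, counted with multiplicity, are
indexed by the finite group $\Pi=(P^\vee\cap\tc_\h)/Q^\vee_\h$. If $\La'$ is the
standard weight in the class of $\xi$, then
$S_{\La\La'}=e^{-2\pi i(\La,\xi)}S_{\La0}$, and similarly for $\dot S$. Hence
\[
\lim_{t\downarrow0}e^{-\pi c/12t}\,b^\La_\la(it)
=S_{\La0}\dot S_{\la0}\sum_{\xi\in\Pi}e^{-2\pi i(\La-\la,\xi)} .
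\]
Under our condition the right side is $|\Pi|\,S_{\La0}\dot S_{\la0}>0$, so
$b^\La_\la\ne0$.
\end{proof}

\end{document}
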